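```latex
\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\meas}{meas}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calH}{\mathcal{H}}

\begin{document}

\title[Poisson statistics for LCM matrices]{Poisson statistics for the eigenvalues of LCM matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

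\begin{abstract}
Let $E=\{n^\sigma m^\sigma[n,m]^{-\tau}\}_{n,m=1}^\infty$, where $[n,m]$ is the least common multiple, $\tau\ne0$, and the parameters are such that $E$ is compact on $\ell^2(\bbN)$. Hilberdink and Pushnitski found the leading term of the eigenvalue asymptotics of $E$. We describe the spectrum on the scale of the mean spacing: the unfolded eigenvalues converge to a Poisson process, the convergence being in measure with respect to $(\sigma,\tau)$. In particular, consecutive gaps are asymptotically independent and exponentially distributed, as in the Berry--Tabor conjecture. For $\tau<0$ the signs of consecutive eigenvalues behave like independent tosses of a fair coin.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Introduction}
Matrices built from greatest common divisors and least common multiples go back to Smith \cite{Smith}. The subject of this paper is the operator
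\[
E=\left\{\frac{n^\sigma m^\sigma}{[n,m]^\tau}\right\}_{n,m=1}^\infty\quad\text{ on }\ell^2(\bbN).
\]
Put $\rho=\tau-2\sigma$. For $\tau\ne0$, this operator is compact in the following two cases, in each of which we define an exponent $\alpha$:
\begin{align*}
&(+)\qquad \tau>0,\quad \rho>0,\quad \rho+\tau>1; && \alpha=\rho,\\
&(-)\qquad \tau<0,\quad \rho+\tau>1; && \alpha=\rho+\tau.
\end{align*}

The matrix $E$ is a tensor product over the primes. The logarithms of the moduli of its eigenvalues are therefore sums of one-particle energies, as for a quantum system with separated variables. Berry and Tabor \cite{BT} predicted that the levels of a generic integrable system are locally distributed like a Poisson process. We prove this for the family $E$.

\subsection{Background}
Let $\lambda_1,\lambda_2,\dots$ be the eigenvalues of $E$, repeated according to multiplicity and ordered so that $\abs{\lambda_n}$ is non-increasing. The following is due to Hilberdink and Pushnitski, see \cite{HP1} for the case $(+)$ and \cite{HP2} for the case $(-)$.

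\begin{theorem}\label{thm.a0}
There is $\varkappa=\varkappa(\sigma,\tau)>0$ such that $\abs{\lambda_n}\sim\varkappa n^{-\alpha}$. In the case $(+)$ all eigenvalues are positive. In the case $(-)$ each sign occurs with asymptotic frequency $1/2$.
\end{theorem}

The relative error indicated in those papers is $\calO(e^{-c\sqrt{\log n\log\log n}})$, whereas the relative distance between neighbouring eigenvalues is of order $1/n$ on average. We know of no earlier results on the spectrum of $E$ at that scale.

For families of integrable systems with finitely many parameters, the results on the Berry--Tabor conjecture known to us concern correlations of bounded order. Sarnak \cite{Sarnak} treated the pair correlation for almost all flat two-dimensional tori, and Eskin, Margulis and Mozes \cite{EMM} did so under a Diophantine condition. VanderKam \cite{VK} reached correlations up to an order limited by the dimension of the torus. The full Poisson law was obtained by Sinai \cite{Sinai} and Major \cite{Major} in a model that depends on a random function. It is also known for fractional parts of almost all dilates of a lacunary sequence \cite{RZ}. In our problem there are two parameters, and the eigenvalues decay polynomially.

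\subsection{Main result}
Define the unfolded eigenvalues
\[
\xi_n=(\varkappa/\abs{\lambda_n})^{1/\alpha},\quad\text{ so that }\quad \xi_n\sim n,
\]
and let $N^\pm(I)=\#\{n:\xi_n\in I,\ \pm\lambda_n>0\}$. Below, \emph{in measure} means in Lebesgue measure on every compact set of parameters $(\sigma,\tau)$ satisfying $(+)$ or $(-)$.

\begin{theorem}\label{thm.a1}
Let $I_1,\dots,I_r$ be disjoint bounded intervals and let $k_i^\pm\geq0$ be integers. In the case $(-)$,
\[
\frac1X\meas\{y\in[0,X]: N^\pm(y+I_i)=k_i^\pm\text{ for all $i$ and both signs}\}
\to\prod_{i,\pm}e^{-\abs{I_i}/2}\frac{(\abs{I_i}/2)^{k_i^\pm}}{k_i^\pm!}
\]
in measure as $X\to\infty$. In the case $(+)$ the same is true for $N^+$ alone, with $\abs{I_i}$ in place of $\abs{I_i}/2$.
\end{theorem}

\begin{theorem}\label{thm.a2}
Let $t_1,\dots,t_r\geq0$ and $e_1,\dots,e_r\in\{\pm1\}$. In the case $(-)$,
\[
\frac1N\#\{n\leq N:\ \xi_{n+i}-\xi_{n+i-1}>t_i,\ \sign\lambda_{n+i}=e_i\ \ (1\leq i\leq r)\}
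\to2^{-r}e^{-(t_1+\dots+t_r)}
\]
in measure as $N\to\infty$. In the case $(+)$ the same is true without the signs and without the factor $2^{-r}$.
\end{theorem}

\textbf{Discussion:}
\begin{enumerate}
\item
For $\tau=0$ the matrix is diagonal and $\xi_n=n$. The theorems apply however small $\tau\neq0$ is.
\item
In the case $(-)$, the eigenvalue naturally labelled by an integer has the sign $(-1)^j$, where $j$ is the number of distinct primes dividing that integer. Thus Theorem~\ref{thm.a2} contains an analogue of Chowla's conjecture on sign patterns, with the integers ordered by the spectrum of $E$.
\item
It follows that there is a sequence $X_j\to\infty$ along which all the above limits hold for almost every $(\sigma,\tau)$. We do not prove almost everywhere convergence along the full sequence, and the method gives nothing for a prescribed pair $(\sigma,\tau)$.
\item
For almost every $(\sigma,\tau)$ the sequence $\xi_n-n$ is unbounded, so the relative error in Theorem~\ref{thm.a0} is not $\calO(1/n)$. The question from \cite{HP2} whether it can be $\calO(n^{-\eta})$ with some $\eta>0$ is not settled here.
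\end{enumerate}

\subsection{Notation}
Put $\beta=\abs\tau$ and $\theta=(\alpha,\beta)$. In either case $\theta$ ranges over a convex open set $\Theta$, which contains all pairs with $\alpha$ and $\beta$ large. The letters $p,q$ denote primes, and $c,C$ are positive constants that may change from line to line. We write $\ll$ for an inequality up to a constant factor, and $\abs{\cdot}$ for the Lebesgue measure of a set.

\section{The strategy of proof}\label{sec.b}

\subsection{The product formula}
Let
\[
E_p=\{Q^{(j+k)/2}Y^{\abs{j-k}/2}\}_{j,k=0}^\infty,\qquad Q=p^{-\rho},\quad Y=p^{-\tau}.
\]
Denote by $\lambda_0(E_p)>0$ its largest eigenvalue and by $\lambda_1(E_p),\lambda_2(E_p),\dots$ the others, in order of decreasing modulus. We take the following facts from \cite[Theorem 4.1]{HP1} and \cite[Section 2]{HP2}. In the case $(+)$ all $\lambda_k(E_p)$ are positive. In the case $(-)$ those with $k\geq1$ are negative, and $\abs{\lambda_k(E_p)}\leq p^{-\rho(k-1)}\abs{\lambda_1(E_p)}$. In both cases the eigenvalues of $E$ are
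\[
\lambda(n)=\prod_p\lambda_{k_p}(E_p),\qquad n=\prod_pp^{k_p}\in\bbN.
\]
Define
\[
g_{p,k}(\theta)=-\log\frac{\abs{\lambda_k(E_p)}}{\lambda_0(E_p)}-k\alpha\log p,\qquad
g_n=\sum_pg_{p,k_p},\qquad f_n=\frac{g_n}\alpha .
\]
Then $\abs{\lambda(n)}=\lambda(1)e^{-\alpha L_n}$, where
\[
L_n(\theta)=\log n+f_n(\theta).
\]
In the case $(-)$ the sign of $\lambda(n)$ is $\varepsilon(n):=\prod_{p\mid n}(-1)$.

\begin{lemma}\label{lma.b1}
\begin{enumerate}[\rm (i)]
\item
Each $g_{p,k}$ is real analytic on $\Theta$, and $g_{p,k}\geq g_{p,1}$ for $k\geq1$.
\item
There are integers $d_k$, with $d_0=d_1=0$, and functions $h_k$, holomorphic near $(0,0)$ and vanishing there, such that
\[
g_{p,k}=h_k(p^{-\alpha},p^{-\beta})+d_k\beta\log p
\]
when $p^{-\alpha}$ and $p^{-\beta}$ are small in terms of $k$. The pairs $(h_k,d_k)$ are distinct.
\item
In the case $(+)$, $h_1(x,y)=y(1+\calO(\abs x+\abs y))$. In the case $(-)$, $h_1(x,y)=x+y+\calO(\abs x^2+\abs y^2)$.
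\end{enumerate}
\end{lemma}

We fix a small closed disc $U\subset\Theta$ disjoint from the line $\alpha=\beta$; it suffices to prove convergence in measure on such discs. Put $\delta=\beta$ in the case $(+)$ and $\delta=\min(\alpha,\beta)$ in the case $(-)$, and let $\delta_*=\min_U\delta$. By the lemma, on $U$ we have
\begin{equation}
f_p=\alpha^{-1}p^{-\delta}+\calO(p^{-\delta-c}),
\label{b1}
\end{equation}
and the gradient of the error term obeys a bound of the same form. Moreover, $f_n\geq-C$ for all $n$.

\subsection{Sequences of exponents}\label{sec.b2}
Let $\Omega$ be the space of all sequences $\bk=(k_p)$ of non-negative integers, with the product topology and with the product measure $\mu_0$ given by $\mu_0\{k_p=k\}=(1-1/p)p^{-k}$. We regard $\bbN$ as a subset of $\Omega$ and write $\bk_{\leq z}=\prod_{p\leq z}p^{k_p}$. Let $\Omega_A$ be the compact set defined by
\[
\sum_p\frac{k_p}{\sqrt{\log p}}\leq A,\qquad k_p\leq1\ \ (p>A),\qquad k_pk_q=0\ \ (A<p<q\leq2p).
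\]
By Markov's inequality, the measure and the lower density of $\Omega_A$ tend to $1$ as $A\to\infty$. The same inequality shows that, for $A$ outside a countable set, $\Omega_A$ can be approximated, both in measure and in density, by sets depending on finitely many primes. We fix such an $A$ and allow constants to depend on $A$ and $U$. By the prime number theorem,
\begin{equation}
\frac1X\sum_{n\in\Omega_A}\Phi(n/X,n,\varepsilon(n))\to
\frac12\sum_\pm\int_0^\infty\!\!\int_{\Omega_A}\Phi(y,\bk,\pm1)\,d\mu_0(\bk)\,dy
\label{b2}
\end{equation}
for continuous $\Phi$ of compact support.

The series defining $g_\bk$ and $f_\bk$ converge for all $\bk\in\Omega_A$. The sums are holomorphic and uniformly bounded in a complex neighbourhood of any given compact subset of $\Theta$. On $U$,
\begin{equation}
\text{the primes $p>Z$ contribute $\calO(Z^{-\delta/2})$ to $f_\bk$ and to $\nabla f_\bk$.}
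\label{b3}
\end{equation}
We call $v(\bk)=\nabla f_\bk(\theta)\in\bbR^2$ the \emph{velocity} of $\bk$. It is continuous in $(\theta,\bk)$.

Typical sequences have long gaps, in the following sense. Given $0<\epsilon<1/2$, choose $z_1<z_2<\cdots$ growing sufficiently fast. Let $G_l$ be the set of $\bk$ for which the product of $p^{k_p}$ over $z_{l-1}^8<p\leq z_l^8$ is at most $z_l^\epsilon$. Let $G_l'$ be the set where this product equals $ap$, with $a\leq z_l^\epsilon$ and $z_l<p\leq z_l^2$. By Mertens' estimates, $\mu_0(G_l)$ and $\mu_0(G'_l)$ are bounded away from zero. Sets with different $l$ are independent. We may also assume that $\bk_{\leq z_{l-1}^8}\leq z_l^\epsilon$ on $\Omega_A$, so that
\begin{equation}
\bk_{\leq z_l^8}\leq z_l^{2\epsilon}\quad\text{ on }G_l\cap\Omega_A.
\label{b4}
\end{equation}

\subsection{Three propositions}
Magnify the graphs of the functions $L_n$, $n\asymp X$, by the factor $X$ near a random point. In the limit one sees a translation invariant random family of planes in $\bbR^3$, whose slopes are the velocities. The first two propositions ensure that no planes merge in the limit and that they are in general position.

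\begin{proposition}\label{prp.b2}
Let $\epsilon,S>0$. There is $z$ such that for all large $X$ there is a set $\calT$, consisting of all but at most $\epsilon X$ of the integers $n\leq SX$ in $\Omega_A$, with
\[
\sum_{n\in\calT}\bigl|\{\theta\in U:\ \abs{L_n-L_{n'}}\leq S/X\text{ for some }n'\in\calT\setminus\{n\}\text{ with }n'_{\leq z}=n_{\leq z}\}\bigr|\leq\epsilon X.
\]
\end{proposition}

\begin{proposition}\label{prp.b3}
For almost every $\theta\in U$ there are sets $\Omega'\subset\Omega_A$ and $\Omega''\subset\Omega_A^2$ of full measure such that:
\begin{enumerate}[\rm (i)]
\item $v$ is injective on $\Omega'$;
\item for $(\bk,\bk')\in\Omega''$, both coordinates of $v(\bk)-v(\bk')$ are non-zero;
\item three elements of $\Omega'$, all pairs of which lie in $\Omega''$, have non-collinear velocities.
\end{enumerate}
\end{proposition}

Translation invariance then determines the correlations of two and of three planes. In general it determines no more: this is the phenomenon behind Kallenberg's counterexample \cite{Kallenberg} to Davidson's conjecture on stationary line processes. To go further, we intersect all the planes with one of them and use the gaps $G_l$. Planes whose labels share a long gap split into a few nearly parallel families. A single prime in the middle of the gap spreads such a family into a narrow fan. The next proposition, which is the main step, says that a fan is uncorrelated with any product of parallel families.

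\begin{proposition}\label{prp.b4}
Let $n\in\bbN$, $C\geq1$, and let $\phi\geq0$ be a Lipschitz function on $\bbR$ of compact support. There is $c>0$ such that the following holds for $N\geq1/c$ and $H\geq N^2$.

Let $T_k$, $k\in\bbR^2$, be a measurable measure preserving action on a standard probability space. Let $\{(s_j,\gamma_j,V_j)\}$ be a point process in $\bbR\times[\frac12,2]\times[-1,1]$ on which $T_{(b,t)}$ acts by $s_j\mapsto s_j+\gamma_j(b-V_jt)$. Assume that its first two factorial moment measures are $ds\,d\nu$ and $(ds\,d\nu)^{\otimes2}$, where $\nu\{V\in I\}\leq C\abs I$ for all intervals with $\abs I\geq1/N$.

Let $u_i=(1,c_i/H)$, $1\le i\le n$, where $\abs{c_i}\leq C$ and $\abs{c_i-c_j}\geq1/C$ for $i\ne j$. Let $F_i$ be real random variables with $\abs{F_i}\leq1$ and
\[
\norm{T_{hu_i}F_i-F_i}_{L^1}\leq C/N,\qquad\abs h\leq NH.
\]
Then $\Lambda=\sum_j\phi(s_j)$ satisfies
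\[
\abs{\bbE(\Lambda F_1\cdots F_n)-\bbE\Lambda\cdot\bbE(F_1\cdots F_n)}\leq N^{-c}.
\]
\end{proposition}

The power saving is essential, because the estimate will be summed over polynomially many families.

Section~\ref{sec.c} contains the proofs of Lemma~\ref{lma.b1} and Proposition~\ref{prp.b3}. Propositions~\ref{prp.b2} and \ref{prp.b4} are proved in Sections~\ref{sec.d} and \ref{sec.e}, and the main theorems in Section~\ref{sec.f}. Section~\ref{sec.g} records a consequence for Beurling integers.

\section{Proofs of Lemma~\ref{lma.b1} and Proposition~\ref{prp.b3}}\label{sec.c}

\subsection{The eigenvalues of $E_p$ are simple}
On the columns $k\geq j$, row $j$ of $E_p$ is a multiple of row $0$. Suppose that $E_pu=\lambda u$ with $\lambda\ne0$, and that $u_0=\dots=u_{j-1}=0$ for some $j\geq1$. Then $\lambda u_j$ is a multiple of $\lambda u_0=0$. Hence no eigenvector has $u_0=0$. So the eigenvalues are simple, and therefore analytic in $\theta$.

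In the case $(-)$ the inequality $g_{p,k}\geq g_{p,1}$ follows from the bound quoted above, since $\rho>\alpha$. In the case $(+)$, deleting row and column $0$ of $E_p$ leaves $QE_p$, so $\lambda_{k+1}(E_p)\leq Q\lambda_k(E_p)$ by interlacing. If equality held, there would be $u\ne0$ with $u_0=0$ such that $(E_p-\lambda_{k+1}(E_p))u$ is a multiple of $(1,0,0,\dots)$. Pairing with the eigenvector shows that this multiple is zero, which is impossible. Thus in the case $(+)$ the sequence $g_{p,k}$ is strictly increasing in $k$. This proves (i).

\subsection{The determinant of $E_p$}
Put $x=p^{-\alpha}$ and $y=p^{-\beta}$, so that $(Q,Y)=(x,y)$ in the case $(+)$ and $(Q,Y)=(xy,1/y)$ in the case $(-)$. Let $m_0=1$, and for $k\geq1$ let $m_k=x^k$ and $m_k=-x^ky^{k-1}$ respectively.

The entries of $E_p$ are summable, so it is of trace class. Its principal minor with indices $j_1<\dots<j_n$ equals $Q^{j_1+\dots+j_n}\prod_{i<n}(1-Y^{j_{i+1}-j_i})$. Summing the geometric series in $j_1$ and in the differences gives
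\[
\det(I-\zeta E_p)=\sum_{n\geq0}(-\zeta)^nm_0\cdots m_{n-1}a_n,\qquad
a_n=\frac1{1-Q^n}\prod_{i=1}^{n-1}\frac{1-y}{(1-Q^i)(1-Q^iY)},
\]
with $a_0=1$. Substitute $\zeta=w/m_k$ and divide by $m_0\cdots m_{k-1}m_k^{-k}$. For $i<j$ the ratio $m_j/m_i$ is, up to sign, a monomial divisible by $x^{j-i}$. So the result is holomorphic for all $w$ and small $(x,y)$, and at $x=0$ it equals $(-w)^k(a_k-wa_{k+1})$. It therefore has a holomorphic root $w_k(x,y)$ with $w_k(0,0)=1$. By Rouch\'e's theorem exactly $k$ roots have smaller modulus, so $\lambda_k(E_p)=m_k/w_k$.

This gives (ii) with $h_k=\log(w_k/w_0)$, where $d_k=0$ in the case $(+)$ and $d_k=\max(k-1,0)$ in the case $(-)$. Setting $x=0$, we find $h_1(0,y)=-\log(1-y)$. Together with the previous subsection, this shows that the pairs $(h_k,d_k)$ are distinct.

Finally, set $y=0$. In the case $(+)$ the matrix is diagonal, so $h_1(x,0)=0$. In the case $(-)$ the determinant is $1-\zeta-\zeta^2x/(1-x)$. Hence $w_0=1-x+\calO(x^2)$ and $w_0w_1=1-x$, so $h_1(x,0)=x+\calO(x^2)$. This proves (iii). \qed

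\subsection{Proof of Proposition~\ref{prp.b3}}
For $\bk_1,\bk_2,\bk_3\in\Omega_A$ put $g=g_{\bk_1}-g_{\bk_3}$ and $\tilde g=g_{\bk_2}-g_{\bk_3}$, and consider the analytic functions
\[
\Delta_1=\partial_\alpha(g/\alpha),\qquad\Delta_2=\partial_\beta(g/\alpha),\qquad\Delta_3=\det\bigl(\nabla(g/\alpha),\nabla(\tilde g/\alpha)\bigr).
\]

\emph{Step 1: these functions do not vanish identically.}
For large $\alpha$ and $\beta$, Lemma~\ref{lma.b1}(ii) expresses $g$ as a multiple of $\beta$ plus an absolutely convergent series in the monomials $p^{-i\alpha-j\beta}$. By uniqueness of such expansions, $g\not\equiv0$ if $\bk_1\ne\bk_3$. Likewise, $\Delta_2\not\equiv0$ if $\bk_1$ and $\bk_3$ differ at some prime $p>A$.

If two Dirichlet series in $\alpha$ satisfy $\alpha D_1=D_2$, then both vanish, as one sees from their leading terms. Since $\alpha^2\Delta_1=\alpha\partial_\alpha g-g$, it follows that $\Delta_1\not\equiv0$ whenever $\bk_1\neq\bk_3$.

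Suppose that any two of $\bk_1,\bk_2,\bk_3$ differ at some $p>A$, and that $\Delta_3\equiv0$. We have
\[
\alpha^3\Delta_3=\alpha(\partial_\alpha g\,\partial_\beta\tilde g-\partial_\beta g\,\partial_\alpha\tilde g)-(g\,\partial_\beta\tilde g-\tilde g\,\partial_\beta g),
\]
so both brackets vanish. The second shows that locally $\tilde g=\psi(\alpha)g$. The first then equals $-\psi'g\,\partial_\beta g$, so $\psi$ is constant. Comparing coefficients gives $k_{2,p}-k_{3,p}=\psi\cdot(k_{1,p}-k_{3,p})$ for $p>A$. These exponents are $0$ or $1$, so $\psi\in\{0,1\}$. Then $\bk_2$ agrees with $\bk_3$ or with $\bk_1$ at all $p>A$, a contradiction.

\emph{Step 2: they do not vanish at a typical $\theta$.}
Our functions are uniformly bounded in a complex neighbourhood of $U$. By Cartan's lemma, those with $\sup_U\abs{\Delta_i}\geq\eta$ satisfy $\abs{\{\theta\in U:\abs{\Delta_i}\leq t\}}\ll_\eta t^{c(\eta)}$. Fix $\bk_3$. By the Borel--Cantelli lemma, almost every $\theta$ has the following property for every $\eta\in\{1,\frac12,\frac13,\dots\}$ and all large integers $z$: if $\bk_1,\bk_2\in\Omega_A$ are integers not exceeding $z$ and $\sup_U\abs{\Delta_i}\geq\eta$, then
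\begin{equation}
\abs{\Delta_i(\theta)}\geq z^{-4/c(\eta)}.
\label{c1}
\end{equation}
By Fubini's theorem, for almost every $\theta$ this property holds for almost every $\bk_3$.

Call a sequence, or a pair of sequences, \emph{lacunary} if for every $R$ there are arbitrarily large $z$ such that $\bk_{\leq z^R}\leq z$ for each member. By \eqref{b4}, almost all sequences and almost all pairs are lacunary. Let $(\bk_1,\bk_2)$ be lacunary, let $\bk_3$ have the above property, and let $\Delta_i\not\equiv0$. Apply \eqref{c1} to the truncations of $\bk_1,\bk_2$ at $z^R$ and use \eqref{b3} with $R$ large. This gives $\Delta_i(\theta)\ne0$. For $i=1,2$ only $\bk_1$ needs to be lacunary.

Now take for $\Omega'$ the set of lacunary sequences with the above property. Take for $\Omega''$ the set of lacunary pairs in $(\Omega')^2$ that differ at some $p>A$. \qed

\section{Proof of Proposition~\ref{prp.b2}}\label{sec.d}

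\subsection{Tools}
We work on a segment $\theta=u\theta_0$, $1\leq u\leq2$, with $\theta_0=(\alpha_0,\beta_0)\in U$. All estimates are uniform in $\theta_0$, so they can be integrated in polar coordinates. On this segment, for large $q$, the function $g_q$ is a series in the exponentials $e^{-\omega u}$ with $\omega=(i\alpha_0+j\beta_0)\log q$ and with coefficients $\calO(C^{i+j})$.

If $\psi(u)=\sum_{j=0}^mA_je^{-\omega_ju}$, then applying $\prod_{j\geq1}(\partial_u+\omega_j)$ gives
\begin{equation}
\max_{i\leq m}\abs{\psi^{(i)}(u)}\geq\abs{A_0}e^{-\omega_0u}\prod_{j=1}^m\frac{\abs{\omega_j-\omega_0}}{1+\abs{\omega_j}}.
\label{d1}
\end{equation}
The Tur\'an--Nazarov inequality \cite{Nazarov} states that for an interval $J$ with $\abs J\max\abs{\omega_j}\leq1$ and a set $F\subset J$ of positive measure,
\begin{equation}
\sup_J\abs\psi\leq e\,(C\abs J/\abs F)^m\sup_F\abs\psi .
\label{d2}
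\end{equation}
By passing to a limit, two of the exponentials may be replaced by a linear function.

We also need the restricted projection theorem of Gan, Guo and Wang. Identify a polynomial of degree less than $d$ with the vector of its derivatives at $0$ in $\bbR^d$. For each $t$ in a $B^{-1}$-net of $[-1,1]$, cut the unit ball into slabs of thickness $B^{-1}$ along the level sets of $P\mapsto P(t)$. The following is \cite[Theorem~2.1]{GGW} for the moment curve and one-dimensional projections.

\begin{proposition}\label{prp.d1}
Let $d\geq2$, $0<a<1$ and $\epsilon>0$. Let $\mu$ be a measure on the unit ball which gives mass at most $Kr^a$ to every ball of radius $r$. Let $\mathcal W$ be a set of slabs that covers each point of the support of $\mu$ at least $B^{1-\epsilon}$ times. Then
\[
\#\mathcal W\gg_{d,a,\epsilon}\mu(\bbR^d)K^{-1}B^{1+a-C_d\sqrt\epsilon}.
\]
\end{proposition}

We use it as follows. Consider $\calO(B)$ polynomials with bounded coefficients, at most $KBr$ of which lie in any ball of radius $r\geq1/B$. Then for each $\eta>0$ there is $c>0$ such that
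\begin{equation}
\sum_P\bigl|\{t\in[-1,1]:\#\{\tilde P:\abs{P(t)-\tilde P(t)}\leq2/B\}>KB^\eta\}\bigr|\ll B^{1-c}.
\label{d3}
\end{equation}
Indeed, rescale into the unit ball and spread mass $1/B$ uniformly over the ball of radius $1/B$ about each $P$. Call a slab heavy if its $C/B$-neighbourhood has mass at least $KB^{\eta-1}$. There are $\calO(K^{-1}B^{2-\eta})$ heavy slabs. If $1-a$ and $\epsilon$ are small, Proposition~\ref{prp.d1} shows that the points lying in at least $B^{1-\epsilon}$ heavy slabs have total mass $\calO(B^{-\eta/2})$. This gives \eqref{d3}.

\subsection{Two lemmas}
\begin{lemma}\label{lma.d2}
There is a constant $C_0$ with the following property. Let $n,n'\in\Omega_A$ be distinct integers, and let $p$ be the least prime at which their exponents differ. Let $r$ be the number of primes in $[p,p^{C_0}]$ dividing $nn'$. If $p$ is large enough, then for $0<t\leq1$
\[
\abs{\{u:\abs{\partial_u(f_n-f_{n'})}\leq t\}}\leq p^Ct^{1/(Cr)}.
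\]
\end{lemma}

\begin{proof}
Note that $r\ll\sqrt{\log p}$, so $(r\log p)^{\calO(r)}=p^{o(1)}$. Expand $g=g_n-g_{n'}$ in exponentials and keep the terms with $\omega\leq C_1\log p$, where $C_1$ is a large constant. For suitable $C_0$ these come from primes up to $p^{C_0}$, so there are $\calO(r)$ of them. The rest of the series, together with its derivatives of order $\calO(r)$, is $\calO(p^{-C_1/2})$.

By Lemma~\ref{lma.b1}(iii), the lowest frequency is $\delta(\theta_0)\log p$, with coefficient $\pm1$. At most one prime in $(p,2p]$ divides $nn'$. So every other frequency is at distance $\gg1$ from the lowest one, with at most one exception, which is at distance $\gg1/p$. By \eqref{d1}, at each point some derivative of $g''$ of order $\calO(r)$ is at least $p^{-2\delta(\theta_0)-2}$ in modulus, provided that $C_1$ is large.

Now $\partial_u(f_n-f_{n'})=\psi/(\alpha_0u^2)$, where $\psi=ug'-g$ and $\psi'=ug''$. Hence $[1,2]$ splits into at most $p^C$ intervals, on each of which $\abs{\psi^{(j)}}\geq p^{-C}$ for some $1\leq j\leq Cr$. It remains to use the standard bound $\abs{\{\abs\psi\leq t\}}\ll j(t/\eta)^{1/j}$, valid on an interval where $\abs{\psi^{(j)}}\geq\eta$.
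\end{proof}

\begin{lemma}\label{lma.d3}
Fix $\kappa,\kappa',S>0$. Let $\mathcal R$ be the set of squarefree $b\leq SX$ with no prime factors up to $X^\kappa$. For $X^\kappa/2\leq B\leq SX^{1-\kappa'}$,
\[
\sum_{b\in\mathcal R\cap[B,2B]}\abs{\{u:\abs{L_b-L_{b'}}\leq S/X\text{ for some }b'\in\mathcal R\setminus\{b\}\}}\ll BX^{-c}.
\]
\end{lemma}

\begin{proof}
Only $b'\in[B/2,4B]$ can occur. With an error $\calO(X^{-2})$, the function $\alpha(L_b-\log B)$ equals a function $\ell_b(u)$ which is the sum of $u\alpha_0\log(b/B)$ and boundedly many exponentials with $\omega\asymp\log X$. So there is $m$, depending only on $\kappa$ and $U$, such that $G=\ell_b-\ell_{b'}$ satisfies \eqref{d2}. By \eqref{d1}, applied to $G'$ with $\omega_0=0$, we may also assume that
\[
\max_{i\leq m}\abs{G^{(i)}(u)}\gg\abs{\log(b/b')}.
\]

Let $\eta>0$ be small in terms of $m$ and $\kappa'$, and let $I$ be an interval of length $X^{-\eta}$. Rescale $I$ to $[-1,1]$ and replace each $\ell_b$ by its Taylor polynomial of degree $m+\lceil3/\eta\rceil$; the error is $\calO(X^{-2})$. The polynomials corresponding to $b$ and $b'$ are at distance $\gg X^{-m\eta}\abs{\log(b/b')}$. So \eqref{d3} applies with $K\ll X^{m\eta}$. It shows that the sets
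\[
\calH_b=\{u\in I:\#\{b':\abs{\ell_b-\ell_{b'}}\leq1/B\}>X^{(m+1)\eta}\}
\]
satisfy $\sum_b\abs{\calH_b}\ll BX^{-c}\abs I$. The same lower bound on distances gives $\sup_I\abs G>\zeta:=X^{-(m+1)\eta}/B$ for $b\ne b'$.

Fix $b$. For each $b'\neq b$ consider the components $J$ of $\{u\in I:\abs G<\zeta\}$. We have $\sup_J\abs G=\zeta$. By \eqref{d2}, the part of $J$ where $G=\calO(1/X)$ has measure
\[
\ll(X\zeta)^{-1/m}\abs J\ll X^{-\kappa'/(2m)}\abs J.
\]
The components with $\abs{J\cap\calH_b}\leq\abs J/2$, taken over all $b'$, have total length at most $2X^{(m+1)\eta}\abs I$. The union of all the other components has measure at most $4\abs{\calH_b}$, by the covering lemma for intervals. Summing over $b$ and $I$ completes the proof.
\end{proof}

\subsection{The set $\calT$}
Define the \emph{depth} of $w>1$ as $\log(\log X/\log w)$. We choose, in this order, $\kappa_1$ small, $D_0$ a large power of $2$, and $\kappa'$ small, and put $\kappa=e^{-D_0}$. Let $\calT$ consist of those $n\leq SX$ in $\Omega_A$ that have a prime factor exceeding $X^{\kappa_1}$, satisfy $n_{\leq X^\kappa}\geq X^{\kappa'}$, and have the following two properties for each power of two $D\in[D_0,\log\log X]$, where $R=D^{1/4}$:
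\begin{enumerate}[\rm (a)]
\item if $p$ has depth in $[D,2D]$, then $n$ has at most $D^{1/8}$ prime factors in $[p,p^{C_0}]$;
\item $n_{\leq w^R}\leq w$ for some $w$ whose depth is an integer in $[D/4,D/2]$.
\end{enumerate}

By standard sieve bounds, the first two conditions exclude an arbitrarily small proportion of integers. Conditions (a) and (b) involve only primes up to $X^{\eta}$, where $\eta\to0$ as $D_0\to\infty$. By the fundamental lemma of Kubilius \cite{Elliott}, the joint law of the exponents of these primes is close to $\mu_0$ in total variation when $\eta$ is small. So it suffices to compute with $\mu_0$.

Condition (a) fails with probability $\ll D\exp(-D^{1/8})$. For (b), there are $\gg D/\log D$ disjoint intervals $(w^{1/R},w^R]$, and each is free of prime factors with probability $\gg D^{-1/2}$. By Rankin's trick, $\bk_{\leq w^{1/R}}>w$ has probability $\ll e^{-R}$ for each $w$. So (b) fails with probability $\ll\exp(-D^c)$. These bounds are summable over $D$, and therefore $\calT$ omits at most $\epsilon X$ integers.

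\subsection{Three cases}
Let $\kappa_2=\kappa_1\min(\delta_*,1)/10$. Consider $n,n'\in\calT$ and $u$ as in the proposition.

\emph{Case 1: $\abs{\partial_u(f_n-f_{n'})}\geq X^{-\kappa_2}$.}
Fix $n$ and write $n'=mq$ with $q>X^{\kappa_1}$. Split $[1,2]$ into intervals $J$ of length about $X^{-2\kappa_2}$. Fix $J$ and $m$, and let $\gamma$ be the value of $\abs{\partial_u(f_n-f_m)}$ at the centre of $J$. Since $f_q$ and its derivative are $\calO(X^{-5\kappa_2})$, we may assume that $\gamma\geq X^{-\kappa_2}/2$. Then $\abs{\partial_u(L_n-L_{n'})}\asymp\gamma$ on $J$.

Each $q$ thus contributes a subset of $J$ of measure $\ll1/(\gamma X)$. It contributes only if $\log q$ lies in a certain interval of length $\calO(\gamma\abs J)$. By the Brun--Titchmarsh inequality there are $\ll\gamma\abs JX/(m\kappa_1\log X)$ such $q\leq SX/m$. Summing over $J$ and $m$, the measure for each $n$ is
\[
\ll\frac1{\kappa_1\log X}\sum_{m\leq SX,\ m_{\leq z}=n_{\leq z}}\frac1m\ll\frac1{\kappa_1\log z}.
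\]

\emph{Case 2: $\abs{\partial_u(f_n-f_{n'})}<X^{-\kappa_2}$, and $n,n'$ first differ at a prime $p\in(z,X^\kappa]$.}
Choose $D$ so that the depth of $p$ lies in $[D,2D]$. Take $w$ from (b) for $n'$, and put $a=n'_{\leq w^R}\leq w$. By \eqref{b3}, and since $D_0$ is large,
\[
\abs{\partial_u(f_n-f_a)}\ll w^{-R\delta_*/2}.
\]
Apply Lemma~\ref{lma.d2} to $n$ and $a$, with $r\leq2D^{1/8}$ and $\log p\leq e^{-D/2}\log w$. It shows that this inequality holds on a set of measure at most $w^{-3}$. Now sum over $a\leq w$ and over $D$ and $w$. Since $w\geq\exp\sqrt{\log X}$, the measure for each $n$ is $o(1)$, uniformly in $n$.

\emph{Case 3: $n_{\leq X^\kappa}=n'_{\leq X^\kappa}=a$.}
Then $n=ab$ and $n'=ab'$, with $b,b'\in\mathcal R$ and $a\geq X^{\kappa'}$; clearly $b\neq1$. By Lemma~\ref{lma.d3}, the total over all $n$ is $\ll\sum_{a\leq SX}X^{1-c}/a=o(X)$.

Taking $z$ large completes the proof. \qed

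\section{Proof of Proposition~\ref{prp.b4}}\label{sec.e}

The proof uses box norms \cite{Gowers} and two known devices: products of dual functions, from Green and Tao \cite{GT}, and the replacement of a function by a dual one, from Peluse and Prendiville \cite{PP}. Step~2 of Lemma~\ref{lma.e2} is a concatenation estimate in the sense of Tao and Ziegler \cite{TZ}; by working at nested scales we obtain it without raising the degree. The model for that lemma is the observation, used by Dvir \cite{Dvir}, that a polynomial vanishing on a line in every direction has no leading term.

\subsection{The set-up}
Put $\Lambda'=\Lambda-\bbE\Lambda$. If the proposition is false, there is a sequence of examples with $N\to\infty$ and $\abs{\bbE(\Lambda'F_1\cdots F_n)}\geq N^{-o(1)}$. Call a quantity \emph{large} if its modulus is at least $N^{-o(1)}$, and \emph{negligible} if it is $\calO(N^{-c})$ for some $c>0$.

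Let $\mathsf h_M$, $\mathsf v_M$ and $\mathsf b_M$ be the uniform probability measures on $[-M,M]\times\{0\}$, on $\{0\}\times[-M,M]$ and on $[-M,M]^2$. By the assumption on moments, the variance of a sum over the process is the same as for a Poisson process. Hence $\norm{\Lambda'}_{L^2}\ll1$, $\norm{T_{(0,t)}\Lambda-\Lambda}_{L^2}\ll\abs t$, and
\begin{equation}
\Bigl\|\int T_k\Lambda'\,d\pi(k)\Bigr\|_{L^2}\ll M^{-1/2}
\label{e1}
\end{equation}
if $\pi$ is $\mathsf h_M$, $\mathsf b_M$ or the uniform measure on $\{hu_i:\abs h\leq M\}$. The bound \eqref{e1} also holds for the centred sum over the points with $V_j$ in a given interval.

For a tuple $\pi=(\pi_1,\dots,\pi_s)$ of probability measures on $\bbR^2$, let $\calD(\pi)$ be the set of \emph{dual functions}
\[
W=\int\prod_{\omega\in\{0,1\}^s\setminus\{0\}}T_{\omega\cdot k}\,g_\omega\;d\pi_1(k_1)\cdots d\pi_s(k_s),\qquad\abs{g_\omega}\leq1,
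\]
where $\omega\cdot k=\sum\omega_ik_i$. For real $g$ with $\abs g\leq1$ put
\[
\Psi_\pi(g)=\iint\prod_{\omega\in\{0,1\}^s}T_{\omega\cdot(k-k')}\,g\;d\pi(k)\,d\pi(k'),\qquad\norm g_\pi^{2^s}=\bbE\Psi_\pi(g)\geq0.
\]
We need four facts.

\begin{enumerate}[\rm (F1)]
\item
\emph{$\abs{\bbE(gW)}^{2^s}\leq\bbE\Psi_\pi(g)$ for $W\in\calD(\pi)$.}
To see this, move $T_{k_1}$ onto the factors with $\omega_1=0$, remove the other factors by Cauchy--Schwarz, and repeat with $k_2,\dots,k_s$. If the probability measure is invariant under the relevant shifts only up to a negligible error in total variation, the inequality holds up to a negligible error.

Conversely, $\norm g_\pi^{2^s}$ is an average of quantities $\bbE(gW)$, where $W\in\calD(\pi)$ is formed from translates of $g$.

\item
Write $\pi_i'\prec\pi_i$ if $\pi_i$ is negligibly close in total variation to the convolution of $\pi_i'$ with some probability measure. \emph{If $\pi'_i\prec\pi_i$ for all $i$, then each element of $\calD(\pi)$ is an average of elements of $\calD(\pi')$, up to a uniformly negligible error.} Indeed, the extra shifts can be absorbed into the $g_\omega$. By (F1), it follows that $\norm g_\pi^{2^s}\leq\norm g_{\pi'}+\calO(N^{-c})$.

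\item
\emph{Let $M=N^c$ and $M_1,M_2\geq M^2$. The product of an element of $\calD(\mathsf b_{M_1}^s)$ and an element of $\calD(\mathsf b_{M_2}^s)$ is an average of elements of $\calD(\mathsf b_M^s)$, up to a uniformly negligible error.} Here $\mathsf b_M^s$ denotes $s$ copies of $\mathsf b_M$. For the proof, replace $k_i$ by $k_i+l_i$ in both factors, with the same $l_i$, and average over $l_i$ with respect to $\mathsf b_M$.

\item
Suppose that $\abs D\leq\int T_k\abs{\Lambda'}\,d\pi_0(k)$, with $\pi_0$ as in \eqref{e1} and $M\geq N^c$. Since $\abs{\Lambda'}\leq\Lambda'+2\bbE\Lambda$, the function $D$ is negligibly close in $L^2$ to its truncation at a constant level. Let $D^\flat$ be this truncation divided by the level. \emph{If $\norm D_{L^2}$ is large, then so is $\bbE(DD^\flat)$. If $\norm{D^\flat}_\pi$ is large, then so is $\bbE(DW)$ for some $W\in\calD(\pi)$ formed from translates of $D^\flat$.} The second assertion follows from (F1).
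\end{enumerate}

\subsection{From parallel families to dual functions}
\begin{lemma}\label{lma.e1}
With $M=N^{1/4}$, there is $W\in\calD(\mathsf h_M,\mathsf b_M^{n-1})$ such that $\bbE(\Lambda'W)$ is large.
\end{lemma}

\begin{proof}
Call $F$ \emph{$i$-rigid} if $\norm{T_{hu_i}F-F}_{L^2}$ is negligible, uniformly for $\abs h\leq N^{3/4}H$. Let $\pi$ consist of $\mathsf v_{1/N}$ followed by $n-1$ copies of $\mathsf v_{\sqrt N}$.

\emph{Step 1.} We claim that if $\abs{G_i}\leq1$, each $G_i$ is $i$-rigid and $\bbE(\Lambda'\prod G_i)$ is large, then each $\norm{G_i}_\pi$ is large. By symmetry, consider $i=1$.

The function $\Lambda'$ changes negligibly in $L^2$ under vertical shifts of size $1/N$. So, by Cauchy--Schwarz, the average of $\bbE\prod_i\tilde G_i$ is large, where $\tilde G_i=G_iT_{k-k'}G_i$ and $k,k'$ have law $\mathsf v_{1/N}$. For $i\geq2$ let $\chi_i$ be uniform on $\{hu_i:\abs h\leq\sqrt NH/\abs{c_i-c_1}\}$. By rigidity we may replace $\tilde G_i$ by $\int T_l\tilde G_i\,d\chi_i(l)$ for $i\geq2$. The product of these averages lies in $\calD(\chi_2,\dots,\chi_n)$. So by (F1), $\norm{\tilde G_1}_{\chi_2,\dots,\chi_n}$ is large on average. As $\tilde G_1$ is $1$-rigid, the shift $hu_i$ in this norm may be replaced by $h(u_i-u_1)$, whose law is $\mathsf v_{\sqrt N}$. This proves the claim.

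\emph{Step 2.} Let $D$ be the average of $T_{hu_1}(\Lambda'F_2\cdots F_n)$ over $\abs h\leq NH$. Then $\bbE(DF_1)$ is large, and $D^\flat$ is $1$-rigid. By (F4), $\bbE(\Lambda'GF_2\cdots F_n)$ is large for some translate $G$ of $D^\flat$. By Step~1, $\norm{D^\flat}_\pi$ is large. Using (F4) again, we may replace $F_1$ by an element $W_1$ of $\calD(\pi)$ formed from translates of $D^\flat$, and the correlation remains large. This $W_1$ is again $1$-rigid.

Treat $F_2,\dots,F_n$ in turn in the same way. We obtain $W_i\in\calD(\pi)$, formed from $i$-rigid functions $g_{i,\omega}$, such that $\bbE(\Lambda'\prod W_i)$ is large.

\emph{Step 3.} For $l=(b,t)$ let $P_il=l-bu_i=(0,t-c_ib/H)$. Let $(l_1,\dots,l_n)$ have law $(\mathsf h_M,\mathsf b_M^{n-1})$. Then $\abs{P_il_1}\ll N^{-7/4}$, and $\abs{P_il_j}\ll N^{1/4}$ for $j\geq2$. So in the integral defining $W_i$ we may shift the variables $k_j^{(i)}$ by $P_il_j$. By rigidity we may then replace $P_il_j$ by $l_j$. All errors are negligible in $L^2$. Thus $\prod W_i$ is negligibly close to an average, over the $k^{(i)}$, of elements of $\calD(\mathsf h_M,\mathsf b_M^{n-1})$ with $g_\omega=\prod_iT_{\omega\cdot k^{(i)}}g_{i,\omega}$.
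\end{proof}

\subsection{Lowering the degree}
\begin{lemma}\label{lma.e2}
Let $s\geq1$, let $M=N^c$ with $0<c\leq1$, and let $\pi_0$ be $\mathsf h_M$ or $\mathsf b_M$. Suppose that $\bbE(\Lambda'W)$ is large for some $W\in\calD(\pi_0,\mathsf b_M^s)$. Then $\bbE(\Lambda'W')$ is large for some $W'\in\calD(\mathsf b_{M'}^s)$, where $M'=N^{c'}$ and $0<c'\leq1$.
\end{lemma}

\begin{proof}
Separating the vertex $(1,0,\dots,0)$, write $W=\int T_kg_0\cdot W_k\,d\pi_0(k)$, where $\abs{g_0}\leq1$ and $W_k\in\calD(\mathsf b_M^s)$. Put
\[
D=\int T_{-k}(\Lambda'W_k)\,d\pi_0(k),\qquad g=D^\flat.
\]
Since $\bbE(Dg_0)$ is large, so is $\bbE(Dg)$, by (F4). It suffices to prove that
\begin{equation}
\norm g_{\mathsf b^s_{M_1}}\text{ is large for some fixed positive power $M_1$ of $N$.}
\label{e2}
\end{equation}
Indeed, (F4) then gives $W''\in\calD(\mathsf b_{M_1}^s)$ and $k$ such that $\bbE(\Lambda'\cdot T_kW''\cdot W_k)$ is large, and (F3) applies.

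If $\int\bbE(T_kg\cdot W_k)\,d\pi_0(k)$ is large, then \eqref{e2} follows from (F1). So, passing to a subsequence, we may assume that
\begin{equation}
\int\bbE(\Lambda\cdot T_kg\cdot W_k)\,d\pi_0(k)\quad\text{is large.}
\label{e3}
\end{equation}

\emph{Step 1: norms along lines.}
Let $\zeta=M^{-4^{-s}/16}$. Let $\chi_{V,L}$ be the law of $(Vt+b,t)$, where $t$ and $b$ are independent and uniform on $[-L,L]$ and $[-\zeta,\zeta]$. Take $L=M^{1/8}$. Split $[-1,1]$ into equal intervals of length about $M^{-1/4}$, labelled by their centres $V$, and accordingly write $\Lambda=\sum_V\Lambda_V$. We have $\bbE\Lambda_V\ll M^{-1/4}$.

Shifts in the support of $\chi_{V,L}$ move the points counted by $\Lambda_V$ by $\calO(\zeta+M^{-1/8})$. So they change the probability measure $\Lambda_V\bbP/\bbE\Lambda_V$ negligibly. Also $\chi_{V,L}\prec\mathsf b_M$. Apply (F2) to $W_k$, then (F1) with this probability measure, and then H\"older's inequality in $V$ and $k$. From \eqref{e3} we find that
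\[
\sum_V\int\bbE\bigl(\Lambda_V\cdot T_k\Psi_{\chi_{V,L}^s}(g)\bigr)\,d\pi_0(k)\quad\text{is large.}
\]
By \eqref{e1}, replacing each $\Lambda_V$ by its mean changes this sum by $\calO(M^{-1/4})$. Hence $\norm g_{\chi^s_{V,L}}$ is large on average over $V$.

\emph{Step 2: from lines to squares.}
Suppose that $\norm g_{\chi_{V,L}^j,\pi'}$ is large on average over $V$, where $j\geq1$ and $\pi'$ is a tuple of $s-j$ measures independent of $V$. Suppose also that $L\leq M^{1/8}$ and $L^{-1/4}\leq\zeta^2$. We claim that the same is then true for the tuple
\[
(\chi_{V,L^{1/4}}^{j-1},\ \mathsf b_{L^{1/8}},\ \pi').
\]

Group the values of $V$ into intervals $J$ of length about $L^{-1/2}$. For $V,V'\in J$ we have $\chi_{V',L^{1/4}}\prec\chi_{V,L}$. By (F2), the norm of $g$ for the tuple $(\chi_{V,L},\chi_{V',L^{1/4}}^{j-1},\pi')$ is large on average over $J$ and $V,V'\in J$. Fix $V'$. By the spectral theorem there is a positive measure $m$ on $\bbR^2$, of mass at most $1$, such that for every $\chi$
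\[
\norm g^{2^s}_{\chi,\,\chi_{V',L^{1/4}}^{j-1},\,\pi'}=\int\abs{\widehat\chi(\eta)}^2dm(\eta).
\]
Now $\abs{\widehat\chi_{V,L}(\eta)}\leq\min(1,(L\abs{V\eta_1+\eta_2})^{-1})$. If $\abs{\eta_1}\geq L^{-1/4}$, then $\abs{V\eta_1+\eta_2}\geq L^{-7/8}$ for all but a negligible proportion of $V\in J$. If $\abs{\eta_1}<L^{-1/4}$ and $\abs{\eta_2}\geq2L^{-1/4}$, this inequality holds for all $V$. For the remaining $\eta$ we have $\abs{\widehat{\mathsf b}_{L^{1/8}}(\eta)}\geq1/2$. So the average of $\abs{\widehat\chi_{V,L}}^2$ over $V\in J$ is at most $4\abs{\widehat{\mathsf b}_{L^{1/8}}}^2$ plus a negligible constant. This proves the claim.

The choice of $\zeta$ allows us to apply the claim $s$ times, starting with $L=M^{1/8}$. Shrinking the resulting squares to a common size by (F2), we obtain \eqref{e2}.
\end{proof}

By Lemma~\ref{lma.e1} and $n-1$ applications of Lemma~\ref{lma.e2}, $\bbE(\Lambda'W)$ is large for some $W$ in $\calD(\mathsf h_M)$ or $\calD(\mathsf b_M)$, with $M=N^c$. This contradicts \eqref{e1} and proves Proposition~\ref{prp.b4}. \qed

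\section{Proofs of Theorems~\ref{thm.a1} and \ref{thm.a2}}\label{sec.f}

\subsection{The set-up}
Let $\theta$ be uniform on $U$, and let $x_1,x_2$ be uniform on $[1/K,K]$, all three independent. Two heights are used in order to compute a variance in $\theta$. Let $\mathcal M=\Omega_A\times\{\pm1\}\times\{1,2\}$. Its elements are called marks, and the velocity of a mark is that of its first component. Define a point process in $\bbR\times\mathcal M$ by
\[
\Pi_X=\bigl\{\bigl(X(L_n(\theta)-\log(Xx_\iota));\,n,\varepsilon(n),\iota\bigr):\ n\in\bbN\cap\Omega_A,\ \iota=1,2\bigr\}.
\]
Only integers $n\ll X$ can give a point in a fixed bounded window. For fixed $\theta$, each does so with probability $\calO(1/X)$. So the family is tight. Let $(\theta,x,\Pi)$ be a limit in distribution of $(\theta,x,\Pi_X)$ along a subsequence. Denote by $M_r$ the $r$th factorial moment measure of $\Pi$ conditional on $(\theta,x)$; at this stage it may be infinite. Put
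\[
d\sm=ds\,d\mu,\qquad d\mu(\bk,\pm1,\iota)=\tfrac12x_\iota e^{-f_\bk(\theta)}d\mu_0(\bk).
\]
Our aim is to prove that $M_r=\sm^{\otimes r}$ for all $r$.

\begin{lemma}\label{lma.f1}
For almost every $(\theta,x)$, the conditional law of $\Pi=\{(s_j,m_j)\}$ has the following properties.
\begin{enumerate}[\rm (i)]
\item It is invariant under $s_j\mapsto s_j+s+v(m_j)\cdot u$, for all $(s,u)\in\bbR\times\bbR^2$.
\item $M_1=\sm$, and $M_2\leq\sm^{\otimes2}$ on the set of pairs with different velocities or different $\iota$.
\item Almost surely, distinct points have distinct sequences $\bk$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $(\theta,x_\iota)$ by $(\theta+u/X,x_\iota e^{-s/X})$ changes the law of $(\theta,x)$ by $o(1)$ in total variation. It moves the points as in (i), up to $\calO(1/X)$. This gives (i).

Let $r$ be $1$ or $2$. Let $\phi\geq0$ be a continuous function of $(\theta,x)$ and of $r$ marked points, with compact support in the interior of its domain. For $r=2$ assume that it is supported on the pairs described in (ii). The expectation of the sum of $\phi$ over $\Pi_X$ is $X^{-r}\sum\Phi_X$, where the sum is over $r$-tuples of integers $n_i=Xy_i$ and labels $\iota_i$, and
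\[
\Phi_X=X^r\,\bbE\,\phi\Bigl(\theta,x,\bigl(X(\log y_i+f_{\bk_i}(\theta)-\log x_{\iota_i}),m_i\bigr)_{i\leq r}\Bigr).
\]
On the support of $\phi$, the map $(\theta,x)\mapsto(f_{\bk_i}(\theta)-\log x_{\iota_i})_{i\leq r}$ is a submersion. A change of variables therefore shows that $\Phi_X$ converges uniformly to a continuous function of $(y_i,m_i)_{i\le r}$ of compact support. By \eqref{b2}, the sum may be replaced by an integral. Integrating first in the $y_i$, we find that the limit is $\bbE\int\phi\,d\sm^{\otimes r}$. Fatou's lemma now gives the inequality in (ii). Since $\mu_0$ has no atoms, it also gives (iii) for points with different $\iota$.

Fix a window and $\epsilon>0$. By Proposition~\ref{prp.b2}, we can delete from the window an expected number $\calO(\epsilon)$ of points of $\Pi_X$, so that the remaining points have distinct pairs $(n_{\leq z},\iota)$. Letting $\epsilon\to0$ proves (iii). There are only finitely many such pairs for each $z$, so the number of points in the window is uniformly integrable. Hence $M_1=\sm$.
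\end{proof}

In the next two subsections we fix $(\theta,x)$ for which this lemma and Proposition~\ref{prp.b3} hold.

\subsection{Two and three points}
Almost surely all marks lie over $\Omega'$, so distinct points have distinct velocities. Thus $M_2\leq\sm^{\otimes2}$ everywhere. By Chebyshev's inequality, the measure with mass $1/R$ at each point $(s_j/R,m_j)$ tends vaguely to $\sm$ in probability as $R\to\infty$.

Let $r$ be $2$ or $3$. Let $\phi\geq0$ be continuous, with compact support in the set of $r$-tuples with affinely independent velocities, and let $\Phi$ be its sum over $\Pi$. Average the translates of $\Phi$ under the action (i), with a smooth compactly supported probability density on $\bbR^3$ dilated by $R$. By the same change of variables as above, this average tends in probability to $\int\phi\,d\sm^{\otimes r}$. By invariance, $\bbE\min(\Phi,T)\leq\int\phi\,d\sm^{\otimes r}$ for every $T$. So $\Phi$ is integrable, its averages are uniformly integrable, and $\bbE\Phi=\int\phi\,d\sm^{\otimes r}$.

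For $r=2$ this gives $M_2=\sm^{\otimes2}$. Hence, almost surely, all pairs of points lie over $\Omega''$. By Proposition~\ref{prp.b3}, both $M_3$ and $\sm^{\otimes3}$ are then carried by triples with non-collinear velocities. Therefore $M_3=\sm^{\otimes3}$.

\subsection{The induction step}
Let $r\geq3$, and suppose that $M_j=\sm^{\otimes j}$ for $j\leq r$. Consider the reduced Palm law of $\Pi$ at $(0,m_0)$, that is, the law of the other points given a point there. For $\mu$-almost every $m_0$ it has three properties:
\begin{itemize}
\item it is invariant under $s_j\mapsto s_j+w(m_j)\cdot u$, $u\in\bbR^2$, where $w(m)=v(m)-v(m_0)$;
\item its factorial moment measures of order $j\leq r-1$ are $\sm^{\otimes j}$;
\item almost surely, all its $r$-tuples of marks lie in a set of full $\mu^{\otimes r}$-measure chosen in advance.
\end{itemize}
The last two follow from the induction hypothesis. To prove that $M_{r+1}=\sm^{\otimes(r+1)}$, we must show that the $r$th factorial moment measure of the Palm law is $\sm^{\otimes r}$. In this subsection $\bbE$ refers to the Palm law.

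By Proposition~\ref{prp.b3}, both measures are carried by the open set of tuples for which the vectors $\nabla\delta,w(m_1),\dots,w(m_r)$ are pairwise linearly independent. Let $\mathcal C_1,\dots,\mathcal C_r\subset\mathcal M$ be cylinder sets whose product lies in this open set; they are necessarily disjoint. Let $0\leq\phi_i\leq1$ be Lipschitz functions of compact support. It suffices to prove that
\begin{equation}
\bbE\Sigma=\prod_{i=1}^r\mu(\mathcal C_i)\int\phi_i,\qquad\text{where }\ \Sigma=\prod_{i=1}^r\sum_{m_j\in\mathcal C_i}\phi_i(s_j).
\label{f1}
\end{equation}

Take the sets $G_l$, $G_l'$ of Section~\ref{sec.b2} with a small rational $\epsilon$, and write $z=z_l$. For $i\geq2$, divide $\mathcal C_i\cap G_l$ into cells according to the value $a_i\leq z^{2\epsilon}$ of $\bk_{\leq z^8}$. On $\mathcal C_1\cap G_l'$ we have $\bk_{\leq z^8}=a_1p$; divide this set into cells according to $a_1\leq z^{2\epsilon}$ and the dyadic interval $(P,2P]$ containing $p$. For each choice of $r$ cells, let
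\[
\Lambda=\sum_{\text{cell }1}\phi_1(s_j),\qquad F_i=\min\Bigl(1,\sum_{\text{cell }i}\phi_i(s_j)\Bigr),\quad i\geq2.
\]

We check the hypotheses of Proposition~\ref{prp.b4}, with constants independent of $l$ and of the cells. Let $w_i=v(a_i)-v(m_0)$. Let $\mathbf e=w_1/\abs{w_1}^2$, and let $\mathbf e'$ be a unit vector orthogonal to $w_1$. Use the coordinates $u=b\mathbf e+Ht\mathbf e'$, where $H$ is a small constant times $P^\delta/\log P$. For $m$ in the first cell, $w(m)\cdot u=\gamma(b-Vt)$. By \eqref{b1} and \eqref{b3}, $\gamma=1+\calO(P^{-c})$ and
\[
V=\frac{H}{\alpha}\,p^{-\delta}\Bigl((\mathbf e'\cdot\nabla\delta)\log p+\frac{\mathbf e'\cdot\nabla\alpha}{\alpha}\Bigr)+\calO(P^{-c}).
\]
Since $\abs{\mathbf e'\cdot\nabla\delta}\gg1$, the main term has derivative of size $\asymp1/P$ in $p$. Each $p$ carries $\mu$-measure $\calO(1/P)$. So $V\in I$ on a set of measure $\ll\abs I$, provided that $\abs I\geq P^{-c}$.

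For $i\geq2$ define $c_i$ by $w_i\cdot(\mathbf e+c_i\mathbf e')=0$. These numbers are bounded and separated. By \eqref{b3}, the shift by $h(\mathbf e+c_i\mathbf e')$ changes $F_i$ by $\calO(\abs hz^{-4\delta})$ in $L^1$. Since $z^{\delta/2}\leq H\leq z^{2\delta}$, Proposition~\ref{prp.b4} applies with $N$ a small power of $z$. It gives
\[
\bbE(\Lambda F_2\cdots F_r)=\bbE\Lambda\cdot\bbE(F_2\cdots F_r)+\calO(z^{-c}),
\]
with $c$ independent of $\epsilon$.

Let $\Sigma_l$ be the sum of $\Lambda F_2\cdots F_r$ over all choices of cells. There are $\calO(z^{2r\epsilon}\log z)$ choices, so for small $\epsilon$ the errors add up to $o(1)$. By Lemma~\ref{lma.f1}(iii), almost surely the minima in the definition of $F_i$ have no effect once $l$ is large. The moments of order $r-1$ are known, so dominated convergence gives
\begin{equation}
\bbE\Sigma_l=\mu^{\otimes r}\bigl((\mathcal C_1\times\dots\times\mathcal C_r)\cap\mathcal E_l\bigr)\prod_i\int\phi_i+o(1),\qquad\mathcal E_l=G_l'\times G_l^{r-1}.
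\label{f2}
\end{equation}

The numbers $\vartheta_l=\mu_0^{\otimes r}(\mathcal E_l)$ are bounded away from zero. By the strong law of large numbers, $L^{-1}\sum_{l\leq L}\vartheta_l^{-1}\mathbf 1_{\mathcal E_l}\to1$ almost everywhere. By the third property of the Palm law, this holds almost surely at all $r$-tuples of marks. Hence
\[
\frac1L\sum_{l\leq L}\frac{\Sigma_l}{\vartheta_l}\to\Sigma\quad\text{almost surely.}
\]
By \eqref{f2}, the expectations of the left hand side tend to the right hand side of \eqref{f1}. By Fatou's lemma, $\Sigma$ is integrable. Since $\Sigma_l\leq\Sigma$, dominated convergence now gives \eqref{f1}. This completes the induction.

\subsection{Putting this together}
A Poisson process is determined by its moments. So, conditionally on $(\theta,x)$, every limit $\Pi$ is the Poisson process of intensity $\sm$. In particular, its parts with $\iota=1$ and $\iota=2$ are conditionally independent.

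Recall that $f_n\geq-C$ for all $n$. So the integers outside $\Omega_A$ contribute to a fixed window an expected number of points which, in the limit $X\to\infty$, is arbitrarily small when $A$ is large. For the same reason, \eqref{b2} gives $\#\{n:e^{L_n}\leq X\}\sim c(\theta)X$, where $c(\theta)=\int e^{-f_\bk(\theta)}d\mu_0$ is positive and continuous. Thus the unfolded eigenvalues are the numbers $c(\theta)e^{L_n}$. With $y=c(\theta)Xx_\iota$, a point $s$ of $\Pi_X$ corresponds to the unfolded eigenvalue $y+c(\theta)x_\iota s+o(1)$.

Let $\Phi(\theta,y)$ be the indicator of the event in Theorem~\ref{thm.a1}, minus the asserted limit. Then
\[
\int_U\Bigl(\frac1X\int_0^X\Phi\,dy\Bigr)^2d\theta=\int_Uc(\theta)^2\iint_{[0,1/c(\theta)]^2}\prod_{\iota=1,2}\Phi(\theta,c(\theta)Xx_\iota)\,dx_1dx_2\,d\theta.
\]
Restricting to $x_\iota\in[1/K,K]$ costs $\calO(1/K)$ for large $K$. Let $X\to\infty$ and then $A\to\infty$. Conditionally on $(\theta,x)$, the two factors become independent with mean zero. Since $K$ is arbitrary, the integral tends to zero. This proves Theorem~\ref{thm.a1}.

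To deduce Theorem~\ref{thm.a2}, take any sequence $N\to\infty$. It has a subsequence along which, for almost every $\theta$, Theorem~\ref{thm.a1} holds with $X=N$ for all intervals with rational endpoints. For such $\theta$ and for $y$ uniform on $[0,N]$, the process $\{(\xi_n-y,\sign\lambda_n)\}$ converges in distribution to a Poisson process of intensity $1$, with independent fair signs in the case $(-)$.

Let $Z$ be the number of points in $[0,1]$ that are followed by the prescribed gaps and signs. This functional is almost surely continuous at the limit process. It is dominated by the number of points in $[0,1]$, which is uniformly integrable because its mean tends to $1$. So $\bbE Z$ tends to its Poisson value, which is the right hand side in Theorem~\ref{thm.a2}. Since $\xi_n\sim n$, the left hand side equals $\b```
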